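\documentclass{amsart}
\usepackage{amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Geometric last passage percolation on a strip]{Generating functions and limit theorems for geometric last passage percolation on a strip in the full range of parameters}
\author{Claude}
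\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryc, Szpojankowski and Weso{\l}owski expressed the generating function of the stationary measure of geometric last passage percolation on a strip through free Askey--Wilson functionals. Their formula concerns increasing positive arguments, homogeneous weights and horizontal paths. We remove all three restrictions, determine the exact complex domain of convergence, and evaluate the generating function throughout this domain. We also refine their phase diagram to a functional limit theorem, in which the parameters may vary with the width of the strip, and to a large deviation principle. Finally, we give a necessary and sufficient condition for a Poisson limit.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Geometric last passage percolation (LPP) on a strip is a growth model with two open boundaries and an explicit steady state. Barraquand, Corwin and Yang \cite{BCY} described this state by a pair of reweighted random walks, and Barraquand \cite{Bar} wrote its generating function as a contour integral. Bryc, Szpojankowski and Weso{\l}owski \cite{BSW} obtained a formula for all boundary parameters. They deduced a law of large numbers, with the same phase diagram as the open asymmetric simple exclusion process (ASEP), and two Poisson limits. The multipoint formulas in \cite{Bar,BSW} require positive ordered arguments, which excludes, for instance, characteristic functions. Our aim is to find the full range of validity of these formulas and to sharpen the limit theorems.

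\subsection{Geometric last passage percolation on a strip}
Let $\Geo(p)$ denote the law $(1-p)p^k$, $k\ge0$.

\begin{definition}
Fix positive numbers $c_1,c_2,a_1,\dots,a_N$ such that
\begin{equation}\label{par}
a_ia_j<1\quad(1\le i<j\le N),\qquad a_jc_1<1,\quad a_jc_2<1\quad(1\le j\le N),
\end{equation}
and extend $(a_j)$ with period $N$. For $1\le n\le j\le n+N$ take independent weights $\omega_{j,n}$ with law $\Geo(a_nc_1)$ if $j=n$, $\Geo(a_nc_2)$ if $j=n+N$, and $\Geo(a_ja_n)$ otherwise. Given $G(j,0)$, $0\le j\le N$, put
\[G(j,n)=\omega_{j,n}+\max\{G(j-1,n),G(j,n-1)\},\]
omitting a neighbor that lies outside the strip $0\le j-n\le N$. The model is \emph{homogeneous} if $a_j\equiv a$.
\end{definition}

A \emph{down-right path} $p_0,\dots,p_N$ crosses the strip from left to right. Its $j$-th step is $(1,0)$, and then $\eps_j=1$, or $(0,-1)$, and then $\eps_j=-1$. A horizontal edge ending in column $j$ has label $a_j$, and a vertical edge starting in row $n$ has label $a_n$. The labels along a path are a permutation of $a_1,\dots,a_N$. Once the path is fixed, we renumber them so that its $j$-th edge has label $a_j$.

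For $\mathbf m,\mathbf n\in\ZZ_{\ge0}^N$ with partial sums $L_1(j)=m_1+\dots+m_j$ and $L_2(j)=n_1+\dots+n_j$, let
\begin{equation}\label{Q}
\QQ(\mathbf m,\mathbf n)=c_1^Mc_2^K\prod_{j=1}^Na_j^{m_j+n_j},\qquad
M=\max_{1\le j\le N}\big(L_2(j)-L_1(j-1)\big),\quad K=M+L_1(N)-L_2(N).
\end{equation}
The total mass $Z$ is finite by Theorem \ref{T:main}(i) below, and we write $\PP=\PP_{c_1,c_2}=\QQ/Z$. Put $X_j=m_j$ if $\eps_j=1$, $X_j=-n_j$ if $\eps_j=-1$, and $H(j)=X_1+\dots+X_j$. For a horizontal path, $H=L_1$.

\begin{proposition}\label{P:stat}
Suppose that $G(\cdot,0)$ is independent of the weights and has the law of $L_1$ under $\PP$ for the horizontal path at level $0$. Then for every down-right path, $(G(p_j)-G(p_0))_{j\le N}$ has the law of $H$ under the measure $\PP$ of that path.
\end{proposition}

This description of the stationary measure is essentially due to \cite{BCY}. Appendix \ref{S:app} contains a short proof covering all paths and all parameters \eqref{par}.

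\subsection{The generating function}
We study
\begin{equation}\label{G}
\GG(\mathbf t)=\sum_{\mathbf m,\mathbf n}\QQ(\mathbf m,\mathbf n)\prod_{j=1}^Nt_j^{2X_j},\qquad \mathbf t\in(\CC\setminus\{0\})^N.
\end{equation}
Let $\h_\alpha(x)=1+\alpha^2-\alpha x$, and let $\mathcal D_\rho$ be the interior of the ellipse $\{w+1/w:|w|=\rho\}$. If $\rho\max\{1,|\alpha|,|\beta|,|\gamma|\}<1$ and $f$ is analytic near $\overline{\mathcal D}_\rho$, the \emph{free Askey--Wilson functional} of \cite{BSW} is
\begin{equation}\label{L}
\mathbb L^{(\alpha,\beta,\gamma)}[f]=\oint_{|w|=\rho}f\big(w+\tfrac1w\big)\frac{(1-w^2)(1-\alpha\beta\gamma w)}{(1-\alpha w)(1-\beta w)(1-\gamma w)}\,\frac{dw}{2\pi\ii w}.
\end{equation}
It does not depend on $\rho$. As in \cite{BSW}, but for complex $s,t\neq0$, put
\[\pi^t=\mathbb L^{(c_2t,\,c_1/t,\,0)},\qquad P^{s,t}_x=\mathbb L^{(c_2t,\,su/t,\,s/(tu))}\quad\text{where } u+1/u=x.\]
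The composition $\pi^{\tau_1,\dots,\tau_d}[F_1\otimes\dots\otimes F_d]$ is defined as $\pi^{\tau_1}[g_1]$, where $g_d=F_d$ and $g_{r-1}(x)=F_{r-1}(x)P_x^{\tau_{r-1},\tau_r}[g_r]$. The main theorem of \cite{BSW} states that in the homogeneous horizontal case
\begin{equation}\label{old}
\GG(\mathbf t)=\pi^{t_1,\dots,t_N}\Big[\bigotimes_{j}\frac1{\h_{at_j}}\Big]\qquad\text{if }0<t_1\le\dots\le t_N,\quad at_N<1,\quad ac_2t_N^2<1.
\end{equation}
The formula in \cite{Bar} allows inhomogeneous parameters. It also requires a horizontal path and ordered arguments, and it is an integral only for $c_1,c_2<1$. General paths are mentioned there as an expected extension.

To state our result, put
\[x_0=c_1,\qquad x_j=a_jt_j^{\eps_j+1},\quad y_j=a_jt_j^{\eps_j-1}\quad(1\le j\le N),\qquad y_{N+1}=c_2,\]
and $\mathcal E=\{(i,j):0\le i<j\le N+1\}\setminus\{(0,N+1)\}$. A subset of $\mathcal E$ is \emph{noncrossing} if it contains no two pairs $(i,j),(i',j')$ with $i<i'<j<j'$. Split $\{1,\dots,N\}$ into consecutive intervals $I_1,\dots,I_d$ such that $t_j=\tau_r$ for $j\in I_r$. The choice $d=N$ is always possible. Let $Y_r=\{y_j:j\in I_r\cup\dots\cup I_d\}$.

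Contours $\Gamma_r=\partial O_r$, $1\le r\le d$, are called \emph{admissible} if each $O_r$ is a finite union of open discs with disjoint closures, $Y_r\subset O_r$, $\overline O_{r+1}\subset O_r$, and
\begin{equation}\label{adm}
c_1v\ne1,\qquad c_2\tau_r^2v\ne1,\qquad \tau_r^2vv'\ne1
\end{equation}
for all $v,v'\in\overline O_r$. Such contours exist if and only if \eqref{adm} holds for all $r$ and all $v,v'\in Y_r$: take small nested circles around the points of $Y_r$.

\begin{theorem}\label{T:main}
Assume \eqref{par} and fix any down-right path.
\begin{enumerate}[(i)]
\item The series \eqref{G} converges absolutely if and only if $|x_iy_j|<1$ for all $(i,j)\in\mathcal E$. On this domain,
\begin{equation}\label{rat}
\GG(\mathbf t)=\sum_{\mathcal C\subset\mathcal E\ \mathrm{noncrossing}}\ \prod_{(i,j)\in\mathcal C}\frac{x_iy_j}{1-x_iy_j}.
\end{equation}
\item If $c_1|y|<1$, $|\tau_ry|<1$ and $c_2|\tau_r^2y|<1$ for all $r$ and $y\in Y_r$, then the series converges absolutely, the following composition is well defined, and
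\begin{equation}\label{AW}
\GG(\mathbf t)=\pi^{\tau_1,\dots,\tau_d}\Big[\bigotimes_{r=1}^d\ \prod_{j\in I_r}\frac1{\h_{y_j\tau_r}}\Big].
\end{equation}
\item At any point of the domain in (i), and for any admissible contours,
\begin{multline}\label{int}
\GG(\mathbf t)=\oint_{\Gamma_1}\!\cdots\oint_{\Gamma_d}\frac1{1-c_1v_1}\prod_{r=2}^d\frac{1-c_2\tau_{r-1}^2v_r}{(1-\tau_{r-1}^2v_{r-1}v_r)(1-v_r/v_{r-1})}\\
\times\prod_{r=1}^d\bigg(\frac{1-\tau_r^2v_r^2}{1-c_2\tau_r^2v_r}\prod_{j\in I_r}\frac1{(1-x_jv_r)(1-y_j/v_r)}\bigg)\frac{dv_r}{2\pi\ii v_r}.
\end{multline}
Admissible contours exist for all $(\tau_1,\dots,\tau_d)$ outside a proper algebraic subset. Within the domain, the integral extends analytically across that subset.
\end{enumerate}
\end{theorem}

In the homogeneous horizontal case, (ii) gives \eqref{old} for all complex $t_j$, in any order, with $a|t_j|<1$ and $ac_2|t_j|^2<1$. By (i), this is the whole domain of convergence, except that $a|t_N|<1$ is not needed for convergence. That condition cannot be dropped from \eqref{old}. Indeed, if $N=1$, $a<1<at$ and $ac_2t^2<1$, then
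\[\pi^t[1/\h_{at}]=\frac1{(at^2-c_1)(a-c_2)}\ne\frac1{(1-ac_1)(1-ac_2t^2)}=\GG(t).\]
This is why (iii) uses more general contours. The noncrossing sets in \eqref{rat} are familiar from triangulations of root polytopes \cite{GGP,CPS}.

\subsection{Limit theorems}
In the next theorem, the path and all parameters may depend on $N$, and $a_j<1$. Reversing the path exchanges $c_1$ and $c_2$ (Section \ref{S:words}), so we may assume $c_1\le c_2$. Throughout,
\[c=\max\{1,c_1,c_2\}.\]
Let $W_+,W_-$ be independent walks started at $0$, with independent increments such that
\[\eps_j\big(W_\pm(j)-W_\pm(j-1)\big)\sim\Geo(a_jc^{\pm\eps_j}).\]
Put $\sigma_j^2=\operatorname{Var}(W_+(j)-W_-(j))$, $\sigma=\sigma_N$ and $\mu=\EE[W_+(N)-W_-(N)]$. We assume the Lindeberg-type condition
\begin{equation}\label{F}
\sigma\big(1-c\max_ja_j\big)\to\infty.
\end{equation}
In the homogeneous model it says that $Nac\to\infty$, and it is then necessary (Remark \ref{R:nec}). After passing to a subsequence, the limits
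\[u_i=\lim_{N\to\infty}\sigma(1-c_i)\in[-\infty,\infty]\]
exist, and $u_1\ge u_2$.

\begin{theorem}\label{T:fluct}
Assume \eqref{F} and $c_1\le c_2$.
\begin{enumerate}[(i)]
\item Let $u_2>-\infty$. The linear interpolation of
\[\frac{\sigma_j^2}{\sigma^2}\longmapsto\frac1\sigma\Big(H(j)-\sum_{i\le j}\frac{\eps_ia_i}{1-a_i}\Big)\]
converges in law in $C[0,1]$ to $\frac12(B+\eta)$. Here $B$ is a standard Brownian motion, $\eta$ is independent of $B$, and:
\begin{enumerate}[(a)]
\item if $u_1<\infty$, then $\eta$ has density proportional to $\exp\big((u_1+u_2)\min\eta-u_2\eta_1\big)$ with respect to Brownian motion;
\item if $u_2<u_1=\infty$, then $\eta$ has density proportional to $e^{-u_2\eta_1}$ with respect to the Brownian meander;
\item if $u_2=\infty$, then $\eta$ is the Brownian excursion.
\end{enumerate}
\item Let $u_2=-\infty$. Let $\xi$ be independent of $W_\pm$, with $\PP(\xi=k)$ proportional to $(c_1/c_2)^k$ for integers $0\le k\le\mu$. There is a coupling under which
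\[\delta_N=\max_{0\le j\le N}\big|H(j)-\max\{W_+(j)-\xi,\,W_-(j)\}\big|\]
satisfies $\delta_N/\sigma\to0$ in probability and $\PP(\delta_N>2\log N/\log c)\to0$.
\end{enumerate}
\end{theorem}

For fixed homogeneous parameters, (i) covers the closed square $c_1,c_2\le1$. If $c_2>\max\{1,c_1\}$, then $\xi$ is tight and $H$ stays within $O(\log N)$ of $W_+$. If $c_1=c_2>1$, then $\xi$ is uniform and $H$ switches from $W_-$ to $W_+-\xi$ at an asymptotically uniform location. These statements contain the law of large numbers of \cite{BSW}. The theorem also covers the crossovers between the phases.

The limits in (i) are known for the open ASEP \cite{DEL,BW,BWW,WY,BZ}, and the process in (a) was proposed as a universal limit in \cite{BLD}. For the coexistence line of that model, see \cite{BNW,SY}. For geometric LPP with fixed homogeneous parameters, Ouyang \cite{Ouy} found the asymptotics of $Z$ and the local limit at the left boundary, the latter also in terms of a Pitman-type transform with a geometric shift. The law of large numbers and the local limit for the log-gamma polymer are in \cite{BW26}.

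The last two results concern the homogeneous model and a horizontal path. For a finite measure $\zeta$ on $[0,1]$ whose absolutely continuous part has density $\rho$, and for $v:[0,1]\to(a,\infty)$, let
\[\Ent(\zeta)=\int_0^1s(\rho(x))\,dx,\qquad E_v(\zeta)=\int_0^1\log\Big(1-\frac a{v(x)}\Big)dx-\int_{[0,1]}\log(av)\,d\zeta,\]
where $s(\rho)=(1+\rho)\log(1+\rho)-\rho\log\rho$. Let $v^y$ be equal to $1/c_1$ on $[0,y)$ and to $c_2$ on $[y,1]$. Put
\[E(\zeta)=\begin{cases}\sup\{E_v(\zeta):v\text{ continuous and nonincreasing},\ c_2\le v\le1/c_1,\ v>a\},&c_1c_2\le1,\\ \min_{0\le y\le1}E_{v^y}(\zeta),&c_1c_2>1.\end{cases}\]

\begin{theorem}\label{T:LDP}
For fixed $a,c_1,c_2$, the measures $\zeta_N=\frac1N\sum_jm_j\delta_{j/N}$ satisfy the large deviation principle in the weak topology, with speed $N$ and good rate function
\[\mathcal I(\zeta)=E(\zeta)-\Ent(\zeta)-\log\big((1-ac)(1-a/c)\big).\]
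\end{theorem}

This is the analogue of the functional of Derrida, Lebowitz and Speer \cite{DLS} for ASEP; see \cite{BZ,HY} for proofs based on two-layer ensembles. Since the increments here are unbounded, singular measures have finite cost.

\begin{theorem}\label{T:Poi}
Let $a,c_1,c_2$ depend on $N$, and fix $\lambda>0$. Put $p=ac_2$ if $c_1\le c_2$, and $p=a/c_1$ otherwise. The process $(L_1(\lfloor Nx\rfloor))_{0\le x\le1}$ converges in finite dimensional distributions to the Poisson process of rate $\lambda$ if and only if
\begin{equation}\label{Pcond}
Np\to\lambda\qquad\text{and}\qquad\frac{c_1c_2-1}{c^2}\to0.
\end{equation}
In that case, the total variation distance between the law of $\mathbf m$ and $\Geo(p)^{\otimes N}$ tends to $0$.
\end{theorem}

Both Poisson regimes found in \cite{BSW} satisfy \eqref{Pcond}.

Section \ref{S:tools} develops two descriptions of $\QQ$. The algebraic one gives Theorem \ref{T:main}. The second, by the Pitman transform, involves no cancellations and is our main tool for asymptotics. The theorems are proved in Section \ref{S:proofs}.

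\section{Words and the Pitman transform}\label{S:tools}

\subsection{Words}\label{S:words}
We use a form of the matrix ansatz \cite{DEHP}. Consider the algebra generated by $\A,\D$ with the single relation $\A\D=1$. It has the basis $\D^i\A^k$, $i,k\ge0$. The linear functional defined by $\varphi(\D^i\A^k)=c_1^ic_2^k$ satisfies
\begin{equation}\label{bd}
\varphi(\D w)=c_1\varphi(w),\qquad\varphi(w\A)=c_2\varphi(w).
\end{equation}
Write $\D^{n_1}\A^{m_1}\cdots\D^{n_j}\A^{m_j}=\D^{M_j}\A^{K_j}$. Then $M_0=K_0=0$ and
\begin{equation}\label{MK}
M_j=M_{j-1}+(n_j-K_{j-1})^+,\qquad K_j=(K_{j-1}-n_j)^++m_j.
\end{equation}
With $S_j=L_1(j)-L_2(j)$, induction gives $K_j=M_j+S_j$ and $M_j=\max_{1\le i\le j}(L_2(i)-L_1(i-1))$ for $j\ge1$. So $M_N=M$, $K_N=K$ and
\begin{equation}\label{word}
c_1^Mc_2^K=\varphi(\D^{n_1}\A^{m_1}\cdots\D^{n_N}\A^{m_N}).
\end{equation}
Reading a word backwards and exchanging $\A$ with $\D$ exchanges $M$ with $K$. Hence $(H(N-j)-H(N))_j$ is the process $H$ of the model with boundary parameters $(c_2,c_1)$, labels $a_{N+1-j}$ and steps $-\eps_{N+1-j}$. We call this symmetry \emph{reversal}.

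\subsection{The Pitman transform}
Put
\[\Lambda_1(j)=L_1(j)+M_j,\qquad\Lambda_2(j)=L_2(j)-M_j,\qquad R_j=\Lambda_1(j)-\Lambda_2(j)=M_j+K_j,\qquad R=R_N.\]
The next lemma is the two-row Robinson--Schensted--Knuth correspondence; compare \cite{Pit,OC}.

\begin{lemma}\label{L:Pit}
The map $(\mathbf m,\mathbf n)\mapsto(\Lambda,M)$ is a bijection onto the set of pairs in which $\Lambda_1,\Lambda_2$ are nondecreasing integer paths from $0$, $\Lambda_2(j)\le\Lambda_1(j-1)$ for all $j$, and $0\le M\le R$. With the convention $\Lambda_2(N+1)=\Lambda_2(N)$, the inverse is determined by
\begin{equation}\label{inv}
M_j=\min\{M,\iota_j\},\qquad\iota_j=\min_{j<i\le N+1}\big(\Lambda_1(i-1)-\Lambda_2(i)\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $r=R_{j-1}$, so that $K_{j-1}=r-M_{j-1}$. By \eqref{MK}, the $j$-th increments of $\Lambda_2$ and $\Lambda_1$ are $k=\min\{n_j,K_{j-1}\}$ and $l=m_j+(n_j-K_{j-1})^+$. Thus $0\le k\le r$, $l\ge0$ and $0\le M_j\le r+l-k$. Separating the cases $M_j\le r-k$ and $M_j>r-k$, we see that each such triple $(k,l,M_j)$ comes from exactly one triple $(M_{j-1},m_j,n_j)$ with $0\le M_{j-1}\le r$, namely
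\[M_{j-1}=\min\{M_j,r-k\},\qquad n_j=k+M_j-M_{j-1},\qquad m_j=l-M_j+M_{j-1}.\]
Since $r-k=\Lambda_1(j-1)-\Lambda_2(j)$, the lemma follows by induction.
\end{proof}

As $\Lambda_1+\Lambda_2=L_1+L_2$, we have $\QQ=w(\Lambda)c_1^Mc_2^{R-M}$, where $w$ does not involve $c_1,c_2$. Consequently, with $h_r(c_1,c_2)=\sum_{i=0}^rc_1^ic_2^{r-i}$,
\begin{equation}\label{law}
\PP(\Lambda)=\frac{w(\Lambda)\,h_R(c_1,c_2)}Z,\qquad\PP(M=i\mid\Lambda)=\frac{c_1^ic_2^{R-i}}{h_R(c_1,c_2)},\quad0\le i\le R.
\end{equation}
The process $T_j=\sum_{i\le j}\eps_i(m_i+n_i)$ is a function of $\Lambda$, and for every path
\begin{equation}\label{H}
H(j)=\tfrac12(T_j+S_j)=\tfrac12(T_j+R_j)-M_j.
\end{equation}

If $c_1c_2=1$, then $c_1^Mc_2^K=c_2^{S_N}$, so the variables $m_j\sim\Geo(a_jc_2)$ and $n_j\sim\Geo(a_j/c_2)$ are all independent. We write $\PP^*=\PP_{1/c,c}$. Under $\PP^*$, the pair $(H,H-S)$ has the law of $(W_+,W_-)$.

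\subsection{Sums of geometric variables}
A geometric variable with variance $v$ has mean at most $\sqrt v$ and fourth central moment $v+9v^2$. Its characteristic function has modulus $(1+4v\sin^2(\theta/2))^{-1/2}$.

\begin{lemma}\label{L:Four}
Let $Y$ be a sum of independent geometric variables taken with arbitrary signs. If their variances satisfy $V=\sum v_i\ge4\max v_i$, then
\[|\EE e^{\ii\theta Y}|\le(1+V\theta^2/\pi^2)^{-2},\qquad|\theta|\le\pi.\]
In particular, $\max_k\PP(Y=k)\le C/\sqrt V$.
\end{lemma}

\begin{proof}
We have $\sin^2(\theta/2)\ge\theta^2/\pi^2$, and by concavity $\log(1+4v_i\theta^2/\pi^2)\ge(4v_i/V)\log(1+V\theta^2/\pi^2)$. Sum over $i$. The last assertion follows by Fourier inversion.
\end{proof}

\section{Proofs of the theorems in Section \ref{S:intro}}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof of (i)]
The general term of \eqref{G} is $x_0^My_{N+1}^K\prod_jx_j^{m_j}y_j^{n_j}$. The word
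\[\A^M\,\D^{n_1}\A^{m_1}\cdots\D^{n_N}\A^{m_N}\,\D^K\]
equals $1$, so it is balanced when $\A$ and $\D$ are read as opening and closing brackets. Give the index $0$ to the letters of $\A^M$, the index $j$ to those of $\D^{n_j}\A^{m_j}$, and the index $N+1$ to those of $\D^K$. Let $k_{ij}$ be the number of letters $\A$ of index $i$ matched to a letter $\D$ of index $j$. The initial $M$ letters are matched to the $M$ uncancelled letters $\D$ of the inner word, so $k_{0,N+1}=0$. The support of $(k_{ij})$ is therefore a noncrossing subset of $\mathcal E$, and the general term equals $\prod(x_iy_j)^{k_{ij}}$.

Conversely, let $(k_{ij})$ be an array of nonnegative integers with noncrossing support in $\mathcal E$. Put $m_i=\sum_jk_{ij}$ and $n_j=\sum_ik_{ij}$. In the word $\A^{m_0}\D^{n_1}\A^{m_1}\cdots\A^{m_N}\D^{n_{N+1}}$, draw $k_{ij}$ arcs from index $i$ to index $j$, with longer arcs outside shorter ones. These arcs do not cross, so they form the bracket matching. No arc joins $0$ to $N+1$, so the inner word reduces to $\D^{m_0}\A^{n_{N+1}}$. Thus $m_0=M$ and $n_{N+1}=K$.

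We have obtained a bijection between the pairs $(\mathbf m,\mathbf n)$ and these arrays. Arrays supported on one pair show that $|x_iy_j|<1$ is necessary. Summing the geometric series for each of the finitely many supports proves sufficiency and \eqref{rat}.
\end{proof}

In the rest of the proof we fix $\mathbf t$ and treat $y_1,\dots,y_N$ as free complex variables, with $x_j=t_j^2y_j$. The preceding argument applies to them without change.

\begin{proof}[Proof of (ii)]
The numbers $\max_{y\in Y_r}|y|$ are nonincreasing in $r$. So we can choose $\rho_1>\dots>\rho_d$ with
\[\rho_r>\max_{y\in Y_r}|y|,\qquad c_1\rho_1<1,\qquad|\tau_r|\rho_r<1,\qquad c_2|\tau_r|^2\rho_r<1.\]
In particular, the condition in (i) holds. The function $F_r=\prod_{j\in I_r}1/\h_{y_j\tau_r}$ is analytic near $\overline{\mathcal D}_{|\tau_r|\rho_r}$.

Let $s=\tau_{r-1}$, $t=\tau_r$, and suppose that $g_r$ is analytic near $\overline{\mathcal D}_{|t|\rho_r}$. Every $x\in\mathcal D_{|s|\rho_r}$ can be written as $u+1/u$ with $|s|\rho_r<|u|\le1$. Hence the radius $|t|\rho_r$ is allowed in \eqref{L}, and the substitution $w=tv$ gives
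\[P_x^{s,t}[g_r]=\oint_{|v|=\rho_r}g_r\Big(tv+\frac1{tv}\Big)\frac{(1-t^2v^2)(1-c_2s^2v)}{(1-c_2t^2v)\,\h_{sv}(x)}\,\frac{dv}{2\pi\ii v}.\]
This is analytic in $x\in\mathcal D_{|s|\rho_r}$, a domain which contains $\overline{\mathcal D}_{|s|\rho_{r-1}}$. By backward induction the composition is well defined. Since $\h_\alpha(w+1/w)=(1-\alpha w)(1-\alpha/w)$, it equals the integral in \eqref{int} over the circles $|v_r|=\rho_r$.

Next we compute the composition on polynomials. Let $J_t=t\A+t^{-1}\D$. From $\A\D=1$ we get $\h_{yt}(J_t)=(1-yt^2\A)(1-y\D)$. Hence, as formal power series in $y$,
\begin{equation}\label{res}
\h_{yt}(J_t)^{-1}=(1-y\D)^{-1}(1-yt^2\A)^{-1}=\sum_{m,n\ge0}(yt^2)^my^n\,\D^n\A^m.
\end{equation}
By \eqref{bd}, for every element $w$ of the algebra,
\[\varphi\big(\h_{yt}(J_t)^{-1}\big)=\frac1{(1-c_1y)(1-c_2t^2y)},\qquad
\varphi\big(w\,\h_{yt}(J_t)^{-1}\big)=\frac{1-c_2s^2y}{1-c_2t^2y}\,\varphi\big(w\,\h_{ys}(J_s)^{-1}\big).\]
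On the other hand, for small $y$ the residue at the single pole $yt$ in \eqref{L} gives
\[\pi^t\Big[\frac1{\h_{yt}}\Big]=\frac1{(1-c_1y)(1-c_2t^2y)},\qquad
P_x^{s,t}\Big[\frac1{\h_{yt}}\Big]=\frac{1-c_2s^2y}{1-c_2t^2y}\,\frac1{\h_{ys}(x)}.\]
Recall that $1/\h_z=\sum_kz^kU_k$, where $U_k$ are the monic Chebyshev polynomials of the second kind. Compare the coefficients of $y^k$. We find that for every polynomial $f$, the function $\tilde f(x)=P_x^{s,t}[f]$ is a polynomial, and
\[\varphi(f(J_t))=\pi^t[f],\qquad\varphi(wf(J_t))=\varphi(w\tilde f(J_s)).\]
By induction on $d$, for all polynomials $f_1,\dots,f_d$,
\begin{equation}\label{poly}
\pi^{\tau_1,\dots,\tau_d}[f_1\otimes\dots\otimes f_d]=\varphi\big(f_1(J_{\tau_1})\cdots f_d(J_{\tau_d})\big).
\end{equation}

Finally, $|U_k|\le(k+1)\rho^{-k}$ on $\overline{\mathcal D}_\rho$. So the expansions of the factors $1/\h_{y_j\tau_r}$ converge absolutely and uniformly on the contours, and we may integrate term by term. By \eqref{poly}, the right side of \eqref{AW} equals
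\[\sum_{k_1,\dots,k_N\ge0}\ \prod_j(y_jt_j)^{k_j}\ \varphi\big(U_{k_1}(J_{t_1})\cdots U_{k_N}(J_{t_N})\big).\]
By \eqref{res} and \eqref{word}, this is the series \eqref{G} with its terms grouped according to $k_j=m_j+n_j$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\Omega$ be the set of $\mathbf y\in\CC^N$ for which admissible contours exist. It is the complement of the zero set of a polynomial that does not vanish at $0$, so it is open and connected.

Fix $\mathbf y\in\Omega$ and integrate in the order $v_d,\dots,v_1$. We claim that after the integration over $v_r$, $r\ge2$, the result is a rational function of $v_{r-1}$ that does not depend on the contours and has poles only where $v_{r-1}=y$ or $\tau_{r-1}^2v_{r-1}y=1$ for some $y\in Y_r$. Indeed, by backward induction and \eqref{adm}, the only poles in $v_r\in\overline O_r$ lie in $Y_r$. (The factor $1/v_r$ is cancelled by $1/(1-y_j/v_r)$.) The sum of their residues is a linear combination of derivatives in $v$ of $(1-\tau_{r-1}^2v_{r-1}v)^{-1}(1-v/v_{r-1})^{-1}$ at points of $Y_r$, which proves the claim. In the same way, the last integral is the sum of the residues at $Y_1$.

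Thus the integral does not depend on the choice of admissible contours. These remain admissible under small changes of $\mathbf y$, so the integral is analytic on $\Omega$. The right side of \eqref{rat} is analytic on $\Omega$ too. The two agree near $0$ by the proof of (ii), since the circles used there are admissible. Hence they agree on $\Omega$.

For fixed $a_j$, each equation excluded by \eqref{adm} for $v,v'\in Y_r$ says that a Laurent monomial in $\tau_1,\dots,\tau_d$ equals $1$. If this monomial is constant, it is $c_1a_j$, $c_2a_j$, or $a_ia_j$ with $i\ne j$, and so it is less than $1$. The excluded set is therefore a proper algebraic subset, and \eqref{rat} provides the extension across it.
\end{proof}

\subsection{Proof of Theorem \ref{T:fluct}}
Under $\PP^*$, each $m_j$ and $n_j$ has variance at most $(1-a_jc)^{-2}$. By \eqref{F}, this is $o(\sigma^2)$ uniformly in $j$, and $\sigma\to\infty$. Lyapunov's condition with fourth moments follows. So the centered walk $S/\sigma$ satisfies the invariance principle in the time scale $\sigma_j^2/\sigma^2$, and $\max_j(m_j+n_j)/\sigma\to0$ in probability.

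\begin{proof}[Proof of (i)]
Here $\sigma(c-1)$ is bounded. Thus $c\to1$ and $(c-1)/(1-a_jc)\to0$ uniformly in $j$. Replacing $c$ by $1$ therefore multiplies all the variances by $1+o(1)$, uniformly, and we may use $\PP_{1,1}$ as the reference measure.

Under $\PP_{1,1}$ the walks $H$ and $H-S$ are independent and identically distributed. Hence $(T-\EE_{1,1}T,S)/\sigma$ converges to a pair $(B,\beta)$ of independent standard Brownian motions. Note that $\frac12\EE_{1,1}T$ is the centering in the theorem. Since $0\le M_j+\min_{i\le j}S_i\le\max_im_i$, we have jointly
\[M/\sigma\Rightarrow-\min\beta,\qquad(R_j/\sigma)_j\Rightarrow\mathcal R,\qquad\mathcal R_x=\beta_x-2\min_{y\le x}\beta_y.\]
By Pitman's theorem \cite{Pit}, $\mathcal R$ is a three-dimensional Bessel process. In each of the three cases we show that the appropriate density with respect to $\PP_{1,1}$ is uniformly integrable and converges jointly with these processes.

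We need two estimates. By \eqref{law}, under $\PP_{1,1}$ and given $\Lambda$, the variable $S_N=R-2M$ is uniform on $\{-R,-R+2,\dots,R\}$. It is at least $R/2$ with conditional probability at least $1/4$. With $v_j=a_j/(1-a_j)^2$, this gives for large $N$
\begin{equation}\label{UI}
\EE_{1,1}c^{2R}\le4\,\EE_{1,1}c^{4S_N}=4\prod_j\big(1-v_j(c^2-c^{-2})^2\big)^{-1}\le C.
\end{equation}
Uniformity holds also with $k$ in place of $N$, so
\begin{equation}\label{char}
\EE_{1,1}\big[e^{\ii\theta S_k}\bigm|\Lambda|_{[0,k]}\big]=\frac{\sin((R_k+1)\theta)}{(R_k+1)\sin\theta}.
\end{equation}
Let $\phi_k$ be the characteristic function of $S_N-S_k$ under $\PP_{1,1}$. Taking expectations in \eqref{char} with $k=N$ and using Lemma \ref{L:Four}, we obtain
\begin{equation}\label{small}
\frac{\PP_{1,1}(R=r)}{r+1}=\frac2\pi\int_0^\pi\phi_0(\theta)\sin((r+1)\theta)\sin\theta\,d\theta\le\frac{C(r+1)}{\sigma^3}.
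\end{equation}

\emph{Case (a).} The density of $\PP$ is proportional to $c_1^Mc_2^K\le c^R$, which is bounded in $L^2$ by \eqref{UI}. It converges in law to $\exp((u_1+u_2)\min\beta-u_2\beta_1)$. The claim follows from $H=\frac12(T+S)$.

\emph{Case (b).} Put $q=c_1/c_2$, so that $\sigma(1-q)\to\infty$. By \eqref{law}, $\EE M\le q/(1-q)=o(\sigma)$, so the term $M_j\le M$ in \eqref{H} is negligible. The density of the law of $\Lambda$ is proportional to
\[\frac\sigma{R+1}\,c_2^R\,(1-q^{R+1}),\]
which converges in law to $e^{-u_2\mathcal R_1}/\mathcal R_1$. It is bounded in $L^2$: use \eqref{small} on $\{R+1\le\sigma\}$ and \eqref{UI} on the complement. By Imhof's relation \cite{Imh}, the meander has density $\sqrt{\pi/2}/\mathcal R_1$ with respect to $\mathcal R$. This gives the claim.

\emph{Case (c).} Now $c_1,c_2<1$ for large $N$. The argument below does not use $c_1\le c_2$. Partial fractions give $(1-c_1c_2)/(\h_{c_1}\h_{c_2})=\sum_rh_rU_r$, where $h_r=h_r(c_1,c_2)$. Hence
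\[h_r=\frac{2\kappa}\pi\int_0^\pi\sin((r+1)\theta)\,\psi(\theta)\sin\theta\,d\theta,\qquad
\psi(\theta)=\prod_{i=1}^2\frac{(1-c_i)^2}{\h_{c_i}(2\cos\theta)},\]
where $\kappa=(1-c_1c_2)(1-c_1)^{-2}(1-c_2)^{-2}=\sum_r(r+1)h_r$. We have $0<\psi\le1$ and $\psi(\theta/\sigma)\to1$. Apply \eqref{char} first at $N$ and then at $k$, using the independence of $S_N-S_k$ from the first $k$ steps. This gives
\begin{equation}\label{Doob}
\EE_{1,1}\Big[\frac{h_R}{R+1}\Bigm|\Lambda|_{[0,k]}\Big]=\frac{2\kappa}\pi\int_0^\pi\frac{\sin((R_k+1)\theta)}{R_k+1}\,\phi_k(\theta)\psi(\theta)\sin\theta\,d\theta.
\end{equation}
Let $\sigma_k^2/\sigma^2\to x<1$ and substitute $\theta/\sigma$ for $\theta$. Lemma \ref{L:Four} supplies an integrable majorant that does not depend on $R_k$. For $k=0$, the right side of \eqref{Doob} is asymptotic to $\sqrt{2/\pi}\,\kappa\sigma^{-3}$. The density of the law of $\Lambda|_{[0,k]}$ is the ratio of \eqref{Doob} to this value at $k=0$. It is therefore bounded, and when $R_k/\sigma\to r>0$ it converges to
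\[\sqrt{\frac2\pi}\int_0^\infty\frac{\sin r\theta}r\,\theta\,e^{-(1-x)\theta^2/2}\,d\theta=(1-x)^{-3/2}e^{-r^2/(2(1-x))}.\]
With $r=\mathcal R_x$, this is the density on $[0,x]$ of the three-dimensional Bessel bridge from $0$ to $0$, that is, of the Brownian excursion.

By \eqref{small} and the asymptotics for $k=0$, we also have $\PP(R=r)\le C(r+1)h_r/\kappa$. Let $\gamma$ be $1$ plus the sum of independent $\Geo(c_1)$ and $\Geo(c_2)$ variables, so that $\PP(\gamma=r+1)$ is proportional to $h_r$. Then
\[\EE M\le\EE(R+1)\le C\,\frac{\EE\gamma^2}{\EE\gamma}\le2C\,\EE\gamma=o(\sigma).\]
By \eqref{H}, the asserted convergence holds on $[0,x]$ for every $x<1$. The same conclusion for the reversed model gives tightness near $1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Now $c=c_2>1$ for large $N$, and $(1-c^{-2})^{-1}=o(\sigma)$. Under $\PP^*$, the increment $m_j-n_j$ has mean
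\[\frac{a_jc\,(1-c^{-2})}{(1-a_jc)(1-a_j/c)}\]
and variance at most $2a_jc/(1-a_jc)^2$. Since $1-a_j/c\le(1-a_jc)+(1-c^{-2})$, the ratio of the variance to the mean is at most $2/(1-c^{-2})+2/(1-a_jc)=o(\sigma)$. Hence $\sigma=o(\mu)$. By \eqref{law}, $M$ is dominated under $\PP^*$ by a $\Geo(c^{-2})$ variable, so $\EE^*M=o(\sigma)$. As $R=S_N+2M$, with $r=\lfloor\mu\rfloor$ we get
\begin{equation}\label{conc}
(R+1)/(r+1)\to1\quad\text{in }L^1(\PP^*).
\end{equation}

\emph{Step 1. Comparison of the laws of $\Lambda$.} Write $[n]_z=1+z+\dots+z^{n-1}$ and $q=c_1/c_2\le1$. By \eqref{law}, the density of the $\PP$-law of $\Lambda$ with respect to its $\PP^*$-law is proportional to
\[g=\frac{[R+1]_q}{[r+1]_q}\cdot\frac{[r+1]_{c^{-2}}}{[R+1]_{c^{-2}}}.\]
For $0<z\le1$, the sequence $[n]_z$ increases and $[n]_z/n$ does not. So $g$ lies between $(R+1)/(r+1)$ and its reciprocal, and $g\to1$ in probability. On $\{R\ge r\}$ we have $g\le(R+1)/(r+1)$. On $\{R<r\}$ we have $g\le1+b$, where $b=c^{-2R-2}/(1-c^{-2R-2})$. Moreover,
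\[\PP^*(S_N\in\{0,1\}\mid\Lambda)=\PP^*(M=\lfloor R/2\rfloor\mid\Lambda)=\frac{(1-c^{-2})c^{-2\lfloor R/2\rfloor}}{1-c^{-2R-2}}\ge(1-c^{-2})\,b.\]
Lemma \ref{L:Four} now gives $\EE^*b\le C/(\sigma(1-c^{-2}))\to0$. Together with \eqref{conc}, this shows that $g\to1$ in $L^1(\PP^*)$.

Under $\PP$, the conditional law of $M$ given $\Lambda$ is proportional to $q^i$ on $\{0,\dots,R\}$. Its total variation distance from the law of $\xi$ is at most $|R-r|/(r+1)$. We can therefore couple a sample from $\PP$, a sample from $\PP^*$ (marked by stars) and a variable $\xi$ independent of the latter, so that $(\Lambda,M)=(\Lambda^*,\xi)$ with probability tending to $1$. Take $W_+=H^*$ and $W_-=H^*-S^*$.

\emph{Step 2. Inversion.} On this event, \eqref{H} and \eqref{inv} give
\[H(j)=W_+(j)+M_j^*-\min\{\xi,\iota_j\},\qquad\max\{W_+(j)-\xi,W_-(j)\}=W_+(j)-\min\{\xi,S_j^*\}.\]
For $j<N$ let
\[M^{(j)}=\max_{j<i\le N}\big(S_j^*+L_2^*(i)-L_1^*(i-1)\big).\]
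Put $M^{(N)}=0$ and $\Delta=\max_jM^{(j)}$. Since $\Lambda_1\ge L_1^*$ and $\Lambda_2\le L_2^*$, we have
\[S_j^*-\Delta\le\iota_j\le R_j=S_j^*+2M_j^*.\]
Also $M_j^*\le M^{(0)}\le\Delta$. Hence $\delta_N\le2\Delta$.

The variable $M^{(j)}$ is the variable $M$ of the last $N-j$ steps, so it is dominated by a $\Geo(c^{-2})$ variable. A union bound gives $\PP^*(\Delta>\log N/\log c)\le1/N$.

It remains to show that $\Delta/\sigma\to0$. Fix $\delta>0$ and choose $O(1/\delta)$ grid points, including $N$, with gaps at most $\delta$ in the time scale $\sigma_j^2/\sigma^2$. If $j'$ is the first grid point not smaller than $j$, then
\[M^{(j)}\le\max_{j\le i\le j'}(S_j^*-S_i^*)+\max_in_i^*+M^{(j')}.\]
The last two terms are $o(\sigma)$ in probability, uniformly in $j$. The increments of $S^*$ have positive means, so the first term is bounded by the modulus of continuity of the centered walk at scale $\delta$. Let $N\to\infty$ and then $\delta\to0$.
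\end{proof}

\begin{remark}\label{R:nec}
In the homogeneous model, $Nac\le\sigma^2(1-ac)^2\le2Nac$, so \eqref{F} is equivalent to $Nac\to\infty$. Suppose instead that $Nac$ is bounded. Under $\PP^*$, the sum $L_1(N)+L_2(N)$ then has a bounded second moment, and it vanishes with probability bounded away from $0$. The ratio $h_R(c_1,c_2)/h_R(1/c,c)$ equals $1$ at $R=0$ and never exceeds $R+1$. By \eqref{law}, $L_1(N)+L_2(N)$ has a bounded mean under $\PP$, so there is no diffusive limit.
\end{remark}

\subsection{Proof of Theorem \ref{T:LDP}}
Let $Z^*=((1-ac)(1-a/c))^{-N}$ be the normalizing constant of $\PP^*$. By \eqref{law}, $Z/Z^*=\EE^*[h_R(c_1,c_2)/h_R(1/c,c)]$. This is at most $\EE^*(R+1)=O(N)$. If $\max\{c_1,c_2\}\ge1$, it is at least $\EE^*[1/(R+1)]\ge1/\EE^*(R+1)$. Otherwise it is at least $\PP_{1,1}(R=0)$, which has order $N^{-3/2}$ by the integral in \eqref{small}. Thus $\log Z=\log Z^*+o(N)$.

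Formula \eqref{int} with $d=1$, a fixed circle and $\tau_1>1$ close to $1$ gives $\EE\tau_1^{2L_1(N)}\le C^N$. So $\zeta_N$ is exponentially tight. Put $Q(\mathbf m)=\sum_{\mathbf n}\QQ(\mathbf m,\mathbf n)$. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it suffices to prove that the upper and lower limits of
\[\frac1N\log\sum_{\mathbf m:\,\zeta_N\in O}Q(\mathbf m)\]
tend to $\Ent(\zeta)-E(\zeta)$ as the neighborhood $O$ shrinks to $\zeta$.

Let $\Pi$ be a partition of $[0,1]$ into intervals $J_r$ of positive length, closed on the left. Put $\rho_r=\zeta(J_r)/|J_r|$, and let $\zeta^\Pi$ have density $\rho_r$ on $J_r$. By Jensen's inequality, $\Ent(\zeta^\Pi)\ge\Ent(\zeta)$. As the mesh tends to $0$, we have $\zeta^\Pi\to\zeta$ and $\Ent(\zeta^\Pi)\to\Ent(\zeta)$, by Lebesgue's differentiation theorem and the bound $s(\rho)\le2\sqrt\rho$. Recall also that $\rho n+o(n)$ can be written as an ordered sum of $n$ nonnegative integers in $e^{ns(\rho)+o(n)}$ ways.

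Put $\Psi_k=(c_1c_2)^{L_2(k)-L_1(k-1)}c_2^{S_N}$ for $1\le k\le N$. Then $c_1^Mc_2^K$ equals $\max_k\Psi_k$ if $c_1c_2>1$, and $\min_k\Psi_k$ otherwise. In the first case, summing the geometric series in $\mathbf n$ gives, for every $k$,
\begin{equation}\label{shock}
e^{-NE_{v^{k/N}}(\zeta_N)}=\sum_{\mathbf n}a^{L_1(N)+L_2(N)}\Psi_k\le Q(\mathbf m)\le Ne^{-NE(\zeta_N)}.
\end{equation}

\emph{Upper bound.} Fix $\epsilon>0$. Take a fine partition whose interior division points are not atoms of $\zeta$. It shows that for small $O$ and large $N$, at most $e^{N(\Ent(\zeta)+\epsilon)}$ vectors $\mathbf m$ have $\zeta_N\in O$. It remains to check that $Q(\mathbf m)\le e^{-N(E(\zeta)-\epsilon)}$ for each of them.

If $c_1c_2>1$, this follows from \eqref{shock}. Indeed, $(y,\zeta)\mapsto\zeta([y,1])$ is upper semicontinuous, so $E$ is lower semicontinuous. If $c_1c_2\le1$, take a function $v$ that nearly attains the finite supremum $E(\zeta)$. Then
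\[c_1^Mc_2^K\le\prod_jv(j/N)^{m_j-n_j}.\]
To see this, note that in the word \eqref{word} a cancelled pair contributes at least $1$ to the product, a surviving $\D$ at least $c_1$, and a surviving $\A$ at least $c_2$. Summing over $\mathbf n$ gives $Q(\mathbf m)\le e^{-NE_v(\zeta_N)+o(N)}$ uniformly in $\mathbf m$, and $E_v$ is continuous.

\emph{Lower bound.} Fix $O$, and take $\Pi$ so fine that $\zeta^\Pi\in O$. Say that $\mathbf m$ \emph{follows} a step function $\rho$ if $|L_1(j)/N-\int_0^{j/N}\rho|\le\delta$ for all $j$, and similarly for $\mathbf n$. Let $\rho$ be the density of $\zeta^\Pi$. Prescribing the sums of $m_j$ over a fine refinement of $\Pi$, we see that at least $e^{N\Ent(\zeta^\Pi)-o(N)}$ vectors follow $\rho$. For small $\delta$ and large $N$, they all have $\zeta_N\in O$. We bound $Q(\mathbf m)$ from below for these vectors.

Let $c_1c_2>1$. The function $y\mapsto E_{v^y}(\zeta)$ is left-continuous, so some $y<1$ has $E_{v^y}(\zeta)\le E(\zeta)+\epsilon$. Choose $\Pi$ with $y$ as a left endpoint. Then $E_{v^y}(\zeta^\Pi)=E_{v^y}(\zeta)$, and \eqref{shock} with $k=\lfloor Ny\rfloor+1$ gives $N^{-1}\log Q(\mathbf m)\ge-E(\zeta)-\epsilon-O(\delta)$.

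Let $c_1c_2\le1$. Choose $\Pi$ with no atoms of $\zeta$ at its interior division points. Maximize $E_v(\zeta)$ over the nonincreasing functions $v>a$ that are constant on each $J_r$ and have values in $[c_2,1/c_1]$. The maximum is attained, because $E_v\to-\infty$ as a value of $v$ tends to $a$. The maximizer $v$ satisfies $E_v(\zeta)\le E(\zeta)$, by approximation with continuous functions. Put $\rho'=a/(v-a)$. The derivative of $E_v(\zeta)$ with respect to the value of $\log v$ on $J_r$ is $\int_{J_r}(\rho'-\rho)$. Moving $\log v$ slightly towards $\log v^y$, we conclude from optimality that
\[\int_0^1(\rho-\rho')\log v^y\,dx\ge\int_0^1(\rho-\rho')\log v\,dx\]
whenever $y$ is an endpoint of some $J_r$. The left side is piecewise linear in $y$, so the inequality holds for all $y\in[0,1]$.

If $\mathbf n$ follows $\rho'$, then the left side at $y=k/N$ equals $N^{-1}\log\Psi_k+O(\delta)$. Summing over these $\mathbf n$ only, we obtain
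\[\frac1N\log Q(\mathbf m)\ge\int_0^1\Big(s(\rho')+\rho'\log\frac av+\rho\log(av)\Big)dx-O(\delta)=-E_v(\zeta)-O(\delta)\]
for large $N$. Here we used $s(\rho')+\rho'\log(a/v)=-\log(1-a/v)$. Letting $\delta,\epsilon\to0$ ends the proof. \qed

\subsection{Proof of Theorem \ref{T:Poi}}
\begin{proof}[Sufficiency]
Let $\PP^\circ=\PP_{1/c_2,c_2}$ if $c_1\le c_2$, and $\PP^\circ=\PP_{c_1,1/c_1}$ otherwise. Under $\PP^\circ$, the $m_j$ are independent $\Geo(p)$ variables. The density of $\PP$ with respect to $\PP^\circ$ is proportional to $(c_1c_2)^M$ in the first case and to $(c_1c_2)^K$ in the second. It suffices to prove that $d_{TV}(\PP,\PP^\circ)\to0$ along subsequences on which $c\to\infty$ or $c$ is bounded.

Suppose that $c=c_2>1$. The two measures have the same conditional law given $M=0$. By \eqref{law}, $\PP(M>0)\le c_1/c_2$ and $\PP^\circ(M>0)\le c^{-2}$. Using $K$ in place of $M$ when $c=c_1$, we get for all $N$ and all $c>1$
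\[d_{TV}(\PP,\PP^\circ)\le\max\{1,c_1c_2\}/c^2.\]
Under \eqref{Pcond}, this tends to $0$ if $c\to\infty$.

If $c$ is bounded, then $c_1c_2\to1$, and the parameters of all the geometric variables are $O(1/N)$. So $\EE^\circ2^{L_1(N)+L_2(N)}$ is bounded. Since $M,K\le L_1(N)+L_2(N)$, the density tends to $1$ in $L^1$.
\end{proof}

\begin{proof}[Necessity]
Let $\beta=1-ac_1$, and let $e_j$ be the $j$-th unit vector. Summing \eqref{word} over $\mathbf n$ gives
\[p_j:=\frac{\PP(\mathbf m=e_j)}{\PP(\mathbf m=0)}=ac_2\beta^{N-j}+\frac a{c_1}\big(1-\beta^{N-j}\big).\]
Thus $Np_j=A+A'\beta^{N-j}$, where $A=Na/c_1$ and $A'=(c_1c_2-1)A$. Convergence to the Poisson process implies $\sum_{j\le Nx}p_j\to\lambda x$ for all $x\in[0,1]$. Since $p_j$ is monotone in $j$, it follows that
\begin{equation}\label{flat}
Np_{\lfloor Nx\rfloor}\to\lambda,\qquad0<x<1.
\end{equation}
It suffices to verify \eqref{Pcond} along subsequences on which $\beta^N\to b\in[0,1]$.

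If $0<b<1$, then \eqref{flat} at two values of $x$ gives $A'\to0$ and $A\to\lambda$. Hence $c_1c_2\to1$, and both $Na/c_1$ and $Nac_2$ tend to $\lambda$.

If $b=0$, subtract \eqref{flat} at $x=1/4$ from \eqref{flat} at $x=1/2$. This gives $A'\beta^{N-\lfloor N/2\rfloor}\to0$, so $A\to\lambda$. Next,
\[\sum_{j=1}^Np_j=A+\frac{c_1c_2-1}{c_1^2}(1-\beta^N)\to\lambda,\]
so $(c_1c_2-1)/c_1^2\to0$. Finally, $b=0$ forces $Nac_1\to\infty$, whence $c_1^2=Nac_1/A\to\infty$ and $c_2/c_1\to0$. Thus $c=c_1>c_2$ for large $N$, and \eqref{Pcond} holds.

If $b=1$, then $Nac_1\to0$ and $Np_{\lfloor Nx\rfloor}=(1+o(1))\big(Nac_2+N^2a^2(1-x)\big)$. By \eqref{flat}, $Na\to0$ and $Nac_2\to\lambda$. Hence $c_2\to\infty$ and $c_1/c_2\to0$, and \eqref{Pcond} holds again.
\end{proof}

\appendix
\section{Proof of Proposition \ref{P:stat}}\label{S:app}

To a horizontal edge with label $a$ and increment $m$, and to a vertical edge with label $a$ and increment $-n$, assign respectively
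\[\mathsf H_a(m)=\sum_{n\ge0}a^{m+n}\D^n\A^m,\qquad\mathsf V_a(n)=\sum_{m\ge0}a^{m+n}\D^n\A^m.\]
By \eqref{word}, the weight of $(X_1,\dots,X_N)$ is the value of $\varphi$ on the ordered product of these series. All coefficients are nonnegative, so sums may be rearranged freely. Every path is obtained from the initial one by moves of the three kinds below. Each move uses one new weight $\omega$, independent of the previous ones. It suffices to check that each move carries the old weights to the new ones.

\emph{Left boundary.} A horizontal first edge with label $a$ becomes a vertical edge with increment $-\omega$, where $\omega\sim\Geo(ac_1)$. By \eqref{bd},
\[(1-ac_1)(ac_1)^l\sum_m\varphi(\mathsf H_a(m)w)=\varphi(\mathsf V_a(l)w),\]
as required.

\emph{Right boundary.} A vertical last edge becomes a horizontal edge with increment $\omega\sim\Geo(ac_2)$. This is the reversal of the preceding move.

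\emph{Bulk.} A vertical edge with label $a$ and increment $-n$, followed by a horizontal edge with label $b$ and increment $m$, is replaced by a horizontal edge with label $b$ followed by a vertical edge with label $a$. The new increments are $\omega+(m-n)^+$ and $-\omega-(n-m)^+$, where $\omega\sim\Geo(ab)$. By symmetry we may assume $k=m-n\ge0$. Since $\A\D=1$,
\[(1-ab)\sum_{i,j\ge0}a^ib^j\A^i\D^j=\sum_{\min\{i,j\}=0}a^ib^j\D^j\A^i.\]
Therefore
\[(1-ab)(ab)^l\sum_{n\ge0}\mathsf V_a(n)\mathsf H_b(n+k)=(ab)^lb^k\sum_{i,j\ge0}a^ib^j\D^j\A^{i+k}=\mathsf H_b(l+k)\mathsf V_a(l),\]
which is the required identity. \qed

\end{document}
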